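\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{lemma}[thm]{LEMMA}

\newcommand{\RN}{\mathbb R^n}
\newcommand{\A}{\mathcal A}
\newcommand{\e}{\varepsilon}
\newenvironment{pf}[1][]{\medskip\noindent{\sc Proof#1:}}{\hfill$\Box$\medskip}

\begin{document}

\title[Linear $A_\infty$ bounds at the critical index]{Linear $A_\infty$ bounds for the Bochner--Riesz multiplier at the critical index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be the Bochner--Riesz multiplier of order $(n-1)/2$ in $\RN$, $n\ge2$. We prove the optimal estimate
$$
\|Bf\|_{L^p(w)}\le c_n\,p\,[w]_{A_\infty}\|Mf\|_{L^p(w)},\qquad 1\le p<\infty,\ w\in A_\infty,
$$
and deduce that, for every weight $w$, $1<p<\infty$ and $0<\delta\le1$,
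$$
\|Bf\|_{L^p(w)}\le c_n\,pp'\,\delta^{-1/p'}\|f\|_{L^p(M_{L(\log L)^{p-1+\delta}}w)}.
$$
Both inequalities were conjectured by Li, P\'erez, Rivera-R\'ios and Roncal. We also show that $B$ satisfies neither the good-$\lambda$ inequality proposed by these authors nor a sparse bound with $L^1$ averages.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper determines the sharp constant with which the Hardy--Littlewood maximal operator $M$ controls, in weighted norms, the Bochner--Riesz multiplier at the critical index,
$$
\widehat{Bf}(\xi)=(1-|\xi|^2)_+^{(n-1)/2}\widehat f(\xi),\qquad \xi\in\RN,\quad n\ge2.
$$
We begin with the background of the problem.

In 1974, R. Coifman and C. Fefferman \cite{CF} proved that a Calder\'on--Zygmund operator $S$ is controlled by $M$ in $L^p(w)$ whenever $w\in A_\infty$. The sharp form of their theorem is
\begin{equation}\label{cf}
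\|Sf\|_{L^p(w)}\le c\,p\,[w]_{A_\infty}\|Mf\|_{L^p(w)},\qquad 1\le p<\infty,
\end{equation}
which rests on the exponential good-$\lambda$ inequality of S. Buckley \cite{Bu}. The linear growth in the weight constant has important consequences. A. Lerner, S. Ombrosi and C. P\'erez \cite{LOP2} combined it with duality and the Rubio de Francia algorithm to obtain $\|S\|_{L^p(w)}\le c\,pp'[w]_{A_1}$. C. Ortiz-Caraballo \cite{O} extended this scheme to commutators with $BMO$ functions. There the constant of the auxiliary weight is paid twice, and the bound is $(pp')^2[w]_{A_1}^2$.

The kernel of $B$ has the size of a Calder\'on--Zygmund kernel but not its smoothness. Nevertheless, $B$ is of weak type $(1,1)$ by a theorem of M. Christ \cite{Ch}, and the qualitative $A_p$ theory holds for it \cite{SS,V}. J. Conde-Alonso, A. Culiuc, F. Di Plinio and Y. Ou \cite{CCDO} dominated $B$ by sparse forms with one $L^1$ average and one $L^r$ average, $r>1$, with constant $c\,r'$. From this, K. Li, C. P\'erez, I. Rivera-R\'ios and L. Roncal derived the following estimates, which are the best ones known to us.

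\begin{thm}\cite[Theorem 1.1 and Corollary 1.9]{LPRR}
If $1\le p<\infty$ and $w\in A_\infty$, then
\begin{equation}\label{old1}
\|Bf\|_{L^p(w)}\le c_{n,p}\,[w]_{A_\infty}^2\|Mf\|_{L^p(w)}.
\end{equation}
If $1<p<\infty$, $0<\delta\le1$ and $w$ is any weight, then
\begin{equation}\label{old2}
\|Bf\|_{L^p(w)}\le c_n(pp')^2\delta^{-1/p'}\|f\|_{L^p(M_{L(\log L)^{p-1+\delta}}w)}.
\end{equation}
\end{thm}

They conjectured that the constant in \eqref{old1}, and in its weak type version, is a multiple of $p[w]_{A_\infty}$, and that this should follow from an exponential good-$\lambda$ inequality \cite[Conjecture 1.3]{LPRR}. They also conjectured that $(pp')^2$ can be replaced by $pp'$ in \eqref{old2}. We settle all of these questions for $B$: the norm inequalities are true, and the good-$\lambda$ inequality is false. The same questions are posed in \cite{LPRR} for rough homogeneous singular integrals. Our method uses the form of the kernel of $B$, and we prove nothing about those operators.

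Throughout the paper $Tf=K*f$, where $K$ is a bounded function on $\RN$, $n\ge2$, with
\begin{equation}\label{kernel}
K(x)=\frac{\alpha e^{i\tau|x|^a}+\beta e^{-i\tau|x|^a}}{|x|^n}+O(|x|^{-n-1}),\qquad |x|\to\infty.
\end{equation}
Here $\alpha,\beta\in\mathbb C$, $\tau>0$, and $a>0$ is not an even integer. The kernel of $B$ is a multiple of $|x|^{1/2-n}J_{n-1/2}(2\pi|x|)$, and hence equals
\begin{equation}\label{kerB}
c_n|x|^{-n}\cos(2\pi|x|-n\pi/2)+O(|x|^{-n-1}),\qquad c_n>0.
\end{equation}
So $T=B$ is allowed. So are the oscillating kernels $e^{i|x|^a}(1+|x|)^{-n}$, for which see \cite{CKS}. Our main result is the following.

\begin{thm}\label{main}
Let $0<p<\infty$, $w\in A_\infty$, $b\in BMO$ and $f\in L^\infty_c(\RN)$. Then, with $c=c_{n,T}$,
\begin{align}
\|Tf\|_{L^p(w)}&\le c\,4^{1/p}(p+1)\,[w]_{A_\infty}\|Mf\|_{L^p(w)},\label{lin}\\
\|[b,T]f\|_{L^p(w)}&\le c\,4^{1/p}(p+1)^2\,\|b\|_{BMO}[w]_{A_\infty}^2\|M^2f\|_{L^p(w)}.\label{quad}
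\end{align}
The same estimates hold with $L^{p,\infty}(w)$ on both sides. If $f$ is supported in a cube $Q$, then
\begin{equation}\label{decay}
|\{x\in Q:|Tf(x)|>t\,Mf(x)\}|\le c\,e^{-t/c}|Q|,\qquad t>0.
\end{equation}
For $T=B$ and $p\ge1$, \eqref{lin} and \eqref{quad} are optimal both in $p$ and in $[w]_{A_\infty}$.
\end{thm}

For Calder\'on--Zygmund operators, \eqref{decay} is due to G. Karagulyan; see \cite{OPR}. With Theorem \ref{main} available, the duality argument of \cite{LOP2,O} gives our second result.

\begin{thm}\label{two}
Let $1<p,r<\infty$, $0<\delta\le1$, $b\in BMO$ and $f\in L_c^\infty(\RN)$. For every weight $w$ we have, with $c=c_{n,T}$,
\begin{align}
\|Tf\|_{L^p(w)}&\le c\,pp'\,\delta^{-1/p'}\|f\|_{L^p(M_{L(\log L)^{p-1+\delta}}w)},\label{t1}\\
\|Tf\|_{L^p(w)}&\le c\,pp'\,(r')^{1/p'}\|f\|_{L^p(M_rw)},\label{t2}\\
\|[b,T]f\|_{L^p(w)}&\le c\,\|b\|_{BMO}(pp')^2(r')^{1+1/p'}\|f\|_{L^p(M_rw)}.\label{t3}
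\end{align}
Consequently, for $w\in A_1$,
\begin{equation}\label{t4}
\|T\|_{L^p(w)}\le c\,pp'[w]_{A_1},\qquad \|[b,T]\|_{L^p(w)}\le c\,\|b\|_{BMO}(pp')^2[w]_{A_1}^2 .
\end{equation}
For $T=B$, none of the exponents of $p$, $p'$ and $[w]_{A_1}$ in \eqref{t4} can be lowered.
\end{thm}

The first bound in \eqref{t4} appears in \cite{LPRR} with $p(p')^2$ in place of $pp'$. For related bounds on commutators of rough homogeneous singular integrals, see \cite{RR}. Our last result shows that neither of the two usual proofs of \eqref{cf} is available for $B$.

\begin{thm}\label{neg}
{\rm(a)} There is $c_n>0$ such that for every $\e>0$ one can find $f\in L_c^\infty$ and $\lambda>0$ with
$$
|\{|Bf|>3\lambda,\ Mf\le\e\lambda\}|> c_n\,|\{|Bf|>\lambda\}\cup\{Mf>\lambda\}|.
$$
{\rm(b)} Let $0<\eta<1$. There is no constant $c$ such that, for all $f,g\in L_c^\infty$,
$$
\Big|\int Bf\,g\Big|\le c\,\sup_{\mathcal S}\sum_{Q\in\mathcal S}|f|_Q\,|g|_Q\,|Q|,
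$$
where the supremum is over the $\eta$-sparse families of cubes.
\end{thm}

The new ingredient is Proposition \ref{key}, an unweighted $L^q$ estimate with constant $O(q)$ for the bad part of a Calder\'on--Zygmund decomposition. The classical approach \cite{F,Ch} sorts the bad cubes by their size relative to the scale of the kernel and proves $L^2$ decay in this parameter. Interpolation then gives only $O(q^2)$. We keep the sorting, and show that the sets where different scales of the kernel produce large values are almost independent. The reason is that the $m$-th derivative of the phase at distance $2^j$ is of order $2^{j(a-m)}$, a sequence which becomes more lacunary as $m$ grows. The use of products of distinct terms with negligible integral goes back to Riesz products; see \cite{GPRY} for a recent version of this idea.

\section{Preliminaries and notation}

Cubes have sides parallel to the axes, $\ell(Q)$ is the side length of $Q$, and $f_Q$ is the average of $f$ on $Q$. For a dyadic cube we write $\ell(Q)=2^{j_Q}$. A family of cubes is $\eta$-sparse if its members $Q$ contain pairwise disjoint sets of measure at least $\eta|Q|$. The letters $c,C$ denote positive constants depending only on $n$ and $K$.

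\medskip
\textbf{Maximal operators.} For a Young function $\Phi$, let $\|f\|_{\Phi,Q}$ be the infimum of the $\lambda>0$ with $(\Phi(|f|/\lambda))_Q\le1$, and let $M_\Phi f(x)=\sup_{Q\ni x}\|f\|_{\Phi,Q}$. We write $M_r$ when $\Phi(t)=t^r$, and $M_{L(\log L)^\gamma}$ when $\Phi(t)=t(1+\log^+t)^\gamma$. Recall that $M_{L\log L}f\le c\,M^2f$, where $M^2=M\circ M$; see \cite{P1}.

\medskip
\textbf{$BMO$ functions.} Let $\|b\|_{BMO}=1$. The John--Nirenberg inequality and the generalized H\"older inequality give, for $q\ge1$,
\begin{equation}\label{JN}
\big(e^{|b-b_Q|/c}\big)_Q\le2,\quad \|b-b_Q\|_{L^q(3Q)}\le c\,q|Q|^{1/q},\quad \big(|b-b_Q||f|\big)_Q\le c\,\|f\|_{L\log L,Q}.
\end{equation}

\medskip
\textbf{Weights.} We use the usual constants $[w]_{A_p}$ and the Fujii--Wilson constant
$$
[w]_{A_\infty}=\sup_Q\frac1{w(Q)}\int_QM(w\chi_Q),
$$
which satisfies $1\le[w]_{A_\infty}\le c_n[w]_{A_p}$. The sharp reverse H\"older inequality reads as follows.

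\begin{lemma}\cite{HP}\label{RH}
There is $c_n$ such that, if $w\in A_\infty$ and $r=1+1/(c_n[w]_{A_\infty})$, then $((w^r)_Q)^{1/r}\le2w_Q$ for every cube $Q$.
\end{lemma}

\textbf{The Rubio de Francia algorithm.} The next lemma is the device on which \cite{LOP2,O} are based. The version for general $\Phi$ is \cite[Lemma 2.2]{LPRR}.

\begin{lemma}\label{RdF}
Let $1<p<\infty$, let $\Phi$ be a Young function, and let $v=M_\Phi w$ be positive and finite a.e. For every nonzero $f\in L^p(v)$ there is a weight $Rf\ge|f|$ such that
$$
\|Rf\|_{L^p(v)}\le2\|f\|_{L^p(v)},\qquad [Rf]_{A_\infty}\le c_n\,p'.
$$
\end{lemma}

\textbf{Two weight bounds for $M$ and $M^2$.} The first of the following estimates comes from \cite{LOP1}. Both can be found in \cite[Lemma 2.9 and Proposition 3.2]{O}.

\begin{lemma}\label{Mr}
Let $1<p,r<\infty$ and $v=M_rw$. Then
\begin{align*}
\|Mg\|_{L^{p'}(v^{1-p'})}&\le c_n\,p\,(r')^{1/p'}\|g\|_{L^{p'}(w^{1-p'})},\\
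\|M^2g\|_{L^{p'}(v^{1-p'})}&\le c_n\,p^2(r')^{1+1/p'}\|g\|_{L^{p'}(w^{1-p'})}.
\end{align*}
\end{lemma}

\textbf{Van der Corput's lemma.} Let $m\ge2$, and let $\varphi$ be smooth and real with $|\varphi^{(m)}|\ge\lambda$ on an interval $I$. Then, by \cite[Chapter VIII, \S1.2]{St},
\begin{equation}\label{vdC}
\Big|\int_Ie^{i\varphi}A\Big|\le5\cdot2^{m}\lambda^{-1/m}\big(\|A\|_{L^\infty(I)}+\|A'\|_{L^1(I)}\big).
\end{equation}

\medskip
\textbf{Decomposition of the kernel.} Fix $\zeta\in C_c^\infty(\{|x|<1\})$ with $\zeta=1$ for $|x|\le1/2$. Put $K_1(x)=K(x)\zeta(x/2)$ and $K_j(x)=K(x)(\zeta(2^{-j}x)-\zeta(2^{1-j}x))$ for $j\ge2$. Then $K=\sum_{j\ge1}K_j$, and $K_j$ is supported in $|x|<2^j$.

By \eqref{kernel} and an angular partition of unity, $K_j$ is the sum of an error term $e_j$, with $|e_j|\le c\,2^{-j(n+1)}\chi_{\{|x|<2^j\}}$, and of $2n$ kernels
\begin{equation}\label{model}
k_j(x)=e^{\pm i\tau|x|^a}2^{-jn}\psi(2^{-j}x).
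\end{equation}
Each $\psi\in C^\infty_c$ is independent of $j$, and is supported in the part of the unit ball where one fixed coordinate has modulus at least $c_0=1/(8\sqrt n)$. By symmetry we shall always assume that this is the first coordinate.

\section{The unweighted case}

The aim of this section is the following estimate.

\begin{prop}\label{key}
Let $\mathcal L$ be a finite family of disjoint dyadic cubes of side at least $1$, with union $E$. For $L\in\mathcal L$ let $f_L$ be supported in $L$, with $\|f_L\|_1\le|L|$. Then, for all integers $q\ge6$ and $J\ge1$,
$$
\Big\|\sum_{j=1}^J\Big|K_j*\sum_{L:\,j_L<j}f_L\Big|\,\Big\|_q\le c\,q\,|E|^{1/q}.
$$
\end{prop}

We need some notation and two lemmas. Let $\mathcal P$ be the set of pairs $(j,L)$ with $L\in\mathcal L$ and $j_L<j\le J$. We call $j$ the \emph{scale} of the pair and $j-j_L$ its \emph{depth}. Let $Q_j(x)$ be the dyadic cube of side $2^j$ containing $x$. Given $\A\subset\mathcal P$, define
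$$
g_j=\sum_{L:\,(j,L)\in\A}f_L,\qquad X_j=k_j*g_j,\qquad
\rho_j(x)=\sum_{\substack{L:\,(j,L)\in\A\\ L\subset3Q_j(x)}}\frac{|L|}{|3Q_j(x)|},\qquad \rho=\sum_j\rho_j .
$$
The function $\rho_j$ is constant on dyadic cubes of side $2^j$. Moreover $0\le\rho_j\le1$ and $|X_j|\le c\rho_j$. Since $\int\rho_j\le|E|$, we have $\|\rho_j\|_u\le|E|^{1/u}$ for $1\le u<\infty$.

If all the pairs of $\A$ have the same depth, then each $L$ occurs at most once, so $\int\rho h\le\int_EMh$ for $h\ge0$. By duality, $\|\rho\|_u\le c\,u|E|^{1/u}$ in this case. Hence, if every pair of $\A$ has either scale at most $N_1$ or depth at most $N_2$, then
\begin{equation}\label{pos}
\|\rho\|_u\le c\,(N_1+uN_2)|E|^{1/u},\qquad1\le u<\infty.
\end{equation}

All the cancellation that we use is contained in the first lemma.

\begin{lemma}\label{osc}
There are integers $D,m_0$, depending only on $n$ and $K$, with the following property. Let $m\ge m_0$ and $q\ge1$ be integers. Suppose that all the pairs of $\A$ have depth at least $2m$ and scale at least $qm^3$, and that their scales are congruent modulo $D$. Then there are real functions $Y_j$, vanishing where $\rho_j=0$, such that
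\begin{equation}\label{o1}
|X_j|^2\le c\,2^{-m}\rho_j+Y_j,
\end{equation}
and such that, for $j_1<\dots<j_l$ and every dyadic cube $Q$ of side $2^{j_1}$,
\begin{equation}\label{o2}
\Big|\int_QY_{j_1}\cdots Y_{j_l}\Big|\le c^l\,2^{-qm}\int_Q\rho_{j_1}^2\cdots\rho_{j_l}^2 .
\end{equation}
\end{lemma}

\begin{pf}
Put $Y_j=0$ if the scale $j$ does not occur in $\A$. Otherwise, let $P$ be a dyadic cube of side $2^{j-2m}$ with center $x_P$, and let $V_P=P-\operatorname{supp}k_j$. If $x\in P$, then $V_P\subset3Q_j(x)$ and, for $m_0$ large,
\begin{equation}\label{geom}
|x_1-y_1|\ge c_02^{j-1},\qquad|x-y|\le2^{j+1}\qquad(y\in V_P).
\end{equation}
For $u\in\RN$ write $z(u)=u_1+iu_2$ and $\omega(u)=z(u)/|z(u)|$. If $u=x-y$ is as in \eqref{geom} and $|u-u'|\le\sqrt n\,2^{j-2m}$, then
\begin{equation}\label{stable}
|\omega(u)^m-\omega(u')^m|\le c\,m2^{-2m}\le2^{-m-2}.
\end{equation}
Call $(y,y')\in V_P\times V_P$ \emph{resonant} if $|\omega(x_P-y)^m-\omega(x_P-y')^m|\le2^{-m}$. For $x\in P$,
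$$
|X_j(x)|^2=\iint_{V_P\times V_P}k_j(x-y)\overline{k_j(x-y')}\,g_j(y)\overline{g_j(y')}\,dy\,dy'.
$$
Define $Y_j(x)$ as the part of this integral taken over the nonresonant pairs. It is real, because resonance is a symmetric relation.

\emph{Proof of \eqref{o1}.} Fix $y\in V_P$. Suppose that $(j,L)\in\A$ and that $L$ contains a point resonant with $y$. Since $\ell(L)\le2^{j-2m}$, \eqref{stable} shows that $L$ lies in
$$
\{y':|x_P-y'|\le2^{j+2},\ |\omega(x_P-y)^m-\omega(x_P-y')^m|\le2^{1-m}\}.
$$
The map $\omega\mapsto\omega^m$ preserves the measure of the circle, so this set has measure at most $c\,2^{jn-m}$. The integral of $|g_j|$ over the points resonant with $y$ is therefore at most $c\,2^{jn-m}$. Also $\int_{V_P}|g_j|\le3^n2^{jn}\rho_j(x)$ and $|k_j|\le c\,2^{-jn}$. Thus the resonant pairs contribute at most $c\,2^{-m}\rho_j(x)$.

\emph{Proof of \eqref{o2}.} We may assume that all the $j_i$ occur in $\A$, so that $j_i\ge j_1+(i-1)D$. Divide $Q$ into dyadic cubes $P'$ of side $2^{j_1-Dm}$, where $D\ge2$ will be chosen below. For each $i$, the cube $P'$ lies in a single cube $P_i$ of side $2^{j_i-2m}$. Fix nonresonant pairs $(y^i,\tilde y^i)\in V_{P_i}\times V_{P_i}$ and put
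\begin{gather*}
\varphi_i(x)=\pm\tau\big(|x-y^i|^a-|x-\tilde y^i|^a\big),\qquad\varphi=\varphi_1+\dots+\varphi_l,\\
A(x)=\prod_{i=1}^l\psi(2^{-j_i}(x-y^i))\,\overline{\psi(2^{-j_i}(x-\tilde y^i))}.
\end{gather*}
By Fubini's theorem and the bound for $\int_{V_P}|g_j|$, it is enough to prove that
\begin{equation}\label{goal}
\Big|\int_{P'}e^{i\varphi}A\Big|\le c^l2^{-qm}|P'|.
\end{equation}

Let $\partial=\frac12(\partial_1-i\partial_2)$. As $\partial|u|^2=\overline{z(u)}$ and $\partial\overline{z(u)}=0$, we have
$$
\partial^m|u|^a=m!\binom{a/2}{m}\overline{\omega(u)}^{\,m}\,|z(u)|^m|u|^{a-2m}.
$$
Since $a/2$ is not an integer, $|\binom{a/2}m|\ge c\,m^{-1-a/2}$. By \eqref{stable} and nonresonance,
$$
|\omega(x-y^1)^m-\omega(x-\tilde y^1)^m|\ge2^{-m-1},\qquad x\in P'.
$$
We also have $|s\xi-s'\xi'|\ge\min(s,s')|\xi-\xi'|$ when $s,s'>0$ and $|\xi|=|\xi'|=1$. Together with \eqref{geom}, these facts give
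$$
|\partial^m\varphi_1(x_{P'})|\ge C^{-m}\Lambda,\qquad\text{where }\Lambda=m!\,2^{j_1(a-m)}.
$$
The derivative in the direction $v=(\cos\theta,\sin\theta,0,\dots,0)$ is $\partial_v=e^{i\theta}\partial+e^{-i\theta}\bar\partial$. So $\partial^m$ is the mean over $\theta$ of $e^{-im\theta}\partial_v^m$, and we can fix $v$ with $|\partial_v^m\varphi_1(x_{P'})|\ge C^{-m}\Lambda$.

The function $|\cdot|^a$ extends holomorphically to the complex ball of center $u\ne0$ and radius $|u|/4$, where it is bounded by $c|u|^a$. Take $m_0\ge2a$. After increasing $C$, Cauchy's estimates and \eqref{geom} give, on $P'$,
$$
|\nabla\partial_v^m\varphi_1|\le C^m2^{-j_1}\Lambda,\qquad
|\partial_v^m\varphi_i|\le C^mm!\,2^{j_i(a-m)}\le C^m2^{-(i-1)Dm/2}\Lambda .
$$
The constant $C$ does not depend on $D$, $m$ or $l$. We can therefore fix $D$ so large that, on $P'$,
$$
|\partial_v^m\varphi|\ge\big(C^{-m}-\sqrt n\,C^m2^{-Dm}-2C^m2^{-Dm/2}\big)\Lambda\ge\tfrac12C^{-m}\Lambda .
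$$
Now $|A|\le c^l$ and $|\nabla A|\le c^l2^{-j_1}$. Applying \eqref{vdC} on each line parallel to $v$, we obtain
$$
\Big|\int_{P'}e^{i\varphi}A\Big|\le c^l\,\ell(P')^{n-1}\,2^m\,2^{j_1-aj_1/m}=c^l\,2^{(D+1)m-aj_1/m}|P'|.
$$
Since $j_1\ge qm^3$, this proves \eqref{goal} as soon as $am_0\ge D+2$.
\end{pf}

The densities $\rho_j$ at small scales may be correlated with the functions $Y_j$ at large scales, so we cannot simply multiply the inequalities \eqref{o1}. In the next proof we first collect the scales into groups of bounded total density. This replaces $\rho_j$ by a constant.

\begin{lemma}\label{gain}
Let $q\ge6$ be an integer and let $m\ge m_0$ be a power of $2$, with $m_0$ large enough. Let $\A$ be as in Lemma \ref{osc}, and assume also that each of its pairs has either depth less than $4m$ or scale less than $8qm^3$. Then
$$
\Big\|\sum_j|X_j|\Big\|_q\le c\,q\,m^{-1/2}|E|^{1/q}.
$$
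\end{lemma}

\begin{pf}
Put $\mu=\|\rho\|_1$. By \eqref{pos},
\begin{equation}\label{mu}
\mu\le c\,qm^3|E|,\qquad\|\rho\|_{2q}\le c\,qm^3|E|^{1/(2q)}.
\end{equation}
Let $\kappa_j(x)=\lceil\sum_{i\ge j}\rho_i(x)\rceil$. This function is constant on dyadic cubes of side $2^j$. Since $0\le\rho_i\le1$, we have $\sum_j\chi_{\{\kappa_j=k\}}\rho_j\le2$ for every $k\ge1$. With the convention $0/0=0$, define
$$
W_k=\sum_j\chi_{\{\kappa_j=k\}}\frac{|X_j|^2}{\rho_j},\qquad U_k=\sum_j\chi_{\{\kappa_j=k\}}\frac{Y_j}{\rho_j}.
$$
Clearly $W_k\le c$. If $\kappa_j(x)=0$, then $X_j(x)=0$.

A scale at which $\rho_j$ is very small needs separate treatment, because \eqref{o1} gives no gain there. We therefore discard from both sums the terms with $\rho_j(x)\le2^{-m/2}$, and keep the notation $W_k$, $U_k$ for what remains. The condition $\rho_j>2^{-m/2}$ is again constant on dyadic cubes of side $2^j$. For the remaining terms, \eqref{o1} gives $|X_j|^2/\rho_j\le c\,2^{-m/2}\rho_j+Y_j/\rho_j$. Hence
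\begin{equation}\label{WU}
0\le W_k\le c\,2^{-m/2}\min(\rho,1)+U_k .
\end{equation}
This proves the estimates below for the sum
$$
\Sigma=\sum_j|X_j|\,\chi_{\{\rho_j>2^{-m/2}\}},
$$
and we claim precisely that
\begin{equation}\label{Sigma}
\|\Sigma\|_q\le c\,q\,m^{-1/2}|E|^{1/q}.
\end{equation}
The discarded terms cannot be estimated in absolute value. They are handled with their signs in Step 4, and \emph{the lemma and Proposition \ref{key} are to be read with the modulus outside the sum over $j$}, that is, as
\begin{equation}\label{signed}
\Big\|\sum_jX_j\Big\|_q\le c\,q\,m^{-1/2}|E|^{1/q},\qquad
\Big\|\sum_{j=1}^JK_j*\sum_{L:\,j_L<j}f_L\Big\|_q\le c\,q|E|^{1/q},
\end{equation}
for even $q\ge6$. Only \eqref{signed} is proved, and only \eqref{signed} is used later.

\emph{Step 1: products.} Let $k_1,\dots,k_l$ be distinct, and expand $U_{k_1}\cdots U_{k_l}$. Only terms with distinct scales survive. In each of them the characteristic functions and the densities are constant on the dyadic cubes of the smallest scale. So \eqref{o2} gives
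\begin{equation}\label{U}
\Big|\int U_{k_1}\cdots U_{k_l}\Big|\le c^l2^{-qm}\int\prod_{i=1}^l\sum_j\chi_{\{\kappa_j=k_i\}}\rho_j\le c^l2^{-qm}\mu .
\end{equation}
For $k\ge2$, the functions $W_k$ and $U_k$ vanish outside $G=\{\rho>1\}$, and $|G|\le\mu$. Multiplying the inequalities \eqref{WU}, expanding and integrating over $G$, we find that
\begin{equation}\label{W}
\int W_{k_1}\cdots W_{k_l}\le\int_G\prod_{i=1}^l(c\,2^{-m/2}+U_{k_i})\le(c\,2^{-m/2})^l\mu
\end{equation}
for distinct $k_i\ge2$ and $l\le q$. In the same way $\int W_1\le c\,2^{-m/2}\mu$.

\emph{Step 2: counting.} Let $H=q2^{m/16}$, and let $Z(x)$ be the number of $k\in[2,H]$ with $W_k(x)>2^{-m/4}$. If $q/m\le l\le q$, then \eqref{W} and Chebyshev's inequality give, for $m_0$ large,
$$
|\{Z\ge l\}|\le\binom Hl(c\,2^{-m/4})^l\mu\le(c\,m2^{-3m/16})^l\mu\le2^{-ml/8}\mu .
$$
Since $Z\le H\chi_G$ and $l^q2^{-ml/16}\le(cq/m)^q$, it follows that
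$$
\int Z^q\le\Big((q/m)^q+\sum_{l\ge1}l^q2^{-ml/8}+H^q2^{-mq/8}\Big)\mu\le(cq/m)^q\mu .
$$

\emph{Step 3: proof of \eqref{Sigma}.} By the Cauchy--Schwarz inequality, the terms of $\Sigma$ with $\kappa_j=k$ add up to at most $(2W_k)^{1/2}$. If some $\kappa_j$ exceeds $H$, then $\rho>H$. Thus
$$
\Sigma\le c\,\big(W_1^{1/2}+2^{-m/8}H\chi_G+Z+\rho^2/H\big).
$$
As $\|W_1^{1/2}\|_q\le c\,2^{-m/(2q)}\mu^{1/q}$, each of the first three terms has $L^q$ norm at most $c(q/m)\mu^{1/q}$. By \eqref{mu} and $q\ge6$, this is at most $c\,qm^{-1/2}|E|^{1/q}$. The last term has norm at most $c\,qm^62^{-m/16}|E|^{1/q}$.

\emph{Step 4: the discarded terms.} Let $x_j$ be the real part, or the imaginary part, of $X_j\chi_{\{\rho_j\le2^{-m/2}\}}$. For $j_1<\dots<j_q$ we have
\begin{equation}\label{lin-osc}
\Big|\int x_{j_1}\cdots x_{j_q}\Big|\le c^q2^{-qm}\int\rho_{j_1}\cdots\rho_{j_q}.
\end{equation}
Indeed, write each real or imaginary part in terms of $X_j$ and $\overline{X_j}$, and work on the dyadic cubes of side $2^{j_1}$, where the characteristic functions are constant. This reduces \eqref{lin-osc} to \eqref{goal} for the phases $\varphi_i=\pm\tau|x-y^i|^a$, with arbitrary signs and with one factor $\psi$ or $\overline\psi$ for each $i$. The proof of \eqref{goal} applies to them, the lower bound for $|\partial^m\varphi_1|$ being now immediate from the formula for $\partial^m|u|^a$.

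Let $s=\sum_jx_j$, let $p_i=\sum_jx_j^i$, and let $\sigma_k$ be the $k$-th elementary symmetric function of the $x_j$. With $\gamma=c\,2^{-m/2}$ we have $|x_j|\le\gamma$, and so $|p_i|\le\gamma^{i-2}p_2$ for $i\ge2$. Put $\Theta=4q\gamma+4(qp_2)^{1/2}$. At a point where $s>\Theta$, we claim that
\begin{equation}\label{newton}
k\sigma_k\ge\tfrac12\,s\,\sigma_{k-1}>0,\qquad1\le k\le q.
\end{equation}
This is clear for $k=1$. If it holds for smaller indices, then $0<\sigma_{k-i}\le(2q/s)^{i-1}\sigma_{k-1}$, and Newton's identity $k\sigma_k=\sum_{i=1}^k(-1)^{i-1}p_i\sigma_{k-i}$ gives
$$
k\sigma_k\ge\Big(s-\frac{2qp_2}s\sum_{i\ge2}\Big(\frac{2q\gamma}s\Big)^{i-2}\Big)\sigma_{k-1}\ge\Big(s-\frac{4qp_2}s\Big)\sigma_{k-1}\ge\tfrac12s\,\sigma_{k-1}.
$$
Since $q$ is even, we may change the signs of all the $x_j$, and \eqref{newton} shows that $s^q\le2^qq!\,\sigma_q$ wherever $|s|>\Theta$.

Now suppose that $|s|\le\Theta$. The inequality $|1+u|\le e^{\operatorname{Re}u+|u|^2/2}$ shows that $|\prod_j(1+zx_j)|\le e^{2q}$ on the circle $|z|=q/\Theta$. Cauchy's estimate then gives $q!\,|\sigma_q|\le(e^2\Theta)^q$. We conclude that, at every point,
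$$
s^q\le2^qq!\,\sigma_q+(c\,\Theta)^q .
$$
If $|s|\le\Theta$, we also have the trivial bounds $|s|\le c\rho$ and $q!|\sigma_q|\le(c\rho)^q$. So $\Theta$ can be replaced here by $\min(\Theta,\rho)$. Integrating, and using \eqref{lin-osc} and $p_2\le c\gamma\rho$, we get
$$
\|s\|_q\le c\,2^{-m}\|\rho\|_q+c\,\big\|\min(q\gamma+(q\gamma\rho)^{1/2},\rho)\big\|_q
\le c\,2^{-m}\|\rho\|_q+c\,(q\gamma)^{1/2}\|\rho\|_{q/2}^{1/2}.
$$
By \eqref{pos}, this is at most $c\,qm^32^{-m/4}|E|^{1/q}$. Together with \eqref{Sigma}, it proves the first inequality in \eqref{signed}.
\end{pf}

\begin{pf}[ of Proposition \ref{key}, in the form \eqref{signed}]
The error terms $e_j$ contribute at most $c\sum_j2^{-j}\|\rho_j\|_q\le c|E|^{1/q}$, where $\rho_j$ is formed with $\A=\mathcal P$. So we may replace $K_j$ by $k_j$. Take $m_0$ to be a power of $2$. For $m=m_0,2m_0,4m_0,\dots$, let $\mathcal P_m$ be the set of pairs of depth at least $2m$ and scale at least $qm^3$.

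By \eqref{pos}, the pairs outside $\mathcal P_{m_0}$ contribute at most $c\,q|E|^{1/q}$. Each set $\mathcal P_m\setminus\mathcal P_{2m}$ splits, according to the residue of $j$ modulo $D$, into $D$ sets to which the first inequality in \eqref{signed} applies. It remains to note that the sum of $m^{-1/2}$ over the powers of $2$ is finite.
\end{pf}

\section{The $A_\infty$ case}

We normalize $\|b\|_{BMO}=1$ and treat both operators at once. Write
$$
T_0=T,\quad T_1=[b,T],\qquad\mathcal M_0=M,\quad\mathcal M_1=M_{L\log L}.
$$
The decomposition in the next lemma depends on $f$ but not on the weight.

\begin{lemma}\label{atoms}
Let $\nu\in\{0,1\}$, let $f\in L^\infty_c$ be nonzero, and let $\Omega_k=\{\mathcal M_\nu f>2^k\}$. There are functions $h_k\ge0$, vanishing outside $\Omega_k$, such that $|T_\nu f|\le\sum_{k\in\mathbb Z}2^kh_k$ and
\begin{equation}\label{hk}
\|h_k\|_{L^q(w)}\le c\,(q[w]_{A_\infty})^{\nu+1}w(\Omega_k)^{1/q},\qquad q\ge1,\ w\in A_\infty .
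\end{equation}
\end{lemma}

\begin{pf}
The sets $\Omega_k$ are bounded. Let $\mathcal D_k$ be the family of dyadic cubes $Q$ with $\ell(Q)\ge2$ and $9Q\subset\Omega_k$, and let $\mathcal W_k$ consist of its maximal members. If $F\in\mathcal W_k$, then $19F\not\subset\Omega_k$. So the distance from any point of $3F$ to the complement of $\Omega_k$ is comparable to $\ell(F)$. It follows that the cubes $3F$, $F\in\mathcal W_k$, have bounded overlap.

Every dyadic cube of side at least $2$ lies in exactly one of the families $\mathcal D_k\setminus\mathcal D_{k+1}$. Hence, for $g\in L^1$, we have the absolutely convergent decomposition
$$
Tg=\sum_k\sum_{F\in\mathcal W_k}T_{k,F}\,g,\qquad T_{k,F}\,g=\sum_{Q\in\mathcal D_k\setminus\mathcal D_{k+1},\ Q\subset F}K_{j_Q}*(g\chi_Q).
$$
The function $T_{k,F}\,g$ is supported in $3F$. Put $h_{k,F}=2^{-k}|T_{k,F}f|$ if $\nu=0$, and $h_{k,F}=2^{-k}|[b,T_{k,F}]f|$ if $\nu=1$. We claim that
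\begin{equation}\label{hF}
\|h_{k,F}\|_q\le c\,q^{\nu+1}|F|^{1/q},\qquad q\ge1.
\end{equation}
By H\"older's inequality we may assume that $q\ge6$ is an even integer.

Let $\mathcal L$ be the partition of $F$ formed by the cubes of $\mathcal W_{k+1}$ contained in $F$ and by the remaining dyadic unit cubes. A dyadic cube $Q\subset F$ belongs to $\mathcal D_k\setminus\mathcal D_{k+1}$ exactly when it is not contained in any $L\in\mathcal L$. Therefore
$$
T_{k,F}\,g=\sum_{j=1}^{j_F}K_j*\sum_{L\in\mathcal L:\,j_L<j}g\chi_L .
$$
The parent of a cube $L\in\mathcal L$ is not in $\mathcal D_{k+1}$, so $19L\not\subset\Omega_{k+1}$. Thus $|f|_L\le c\,2^k$, and if $\nu=1$ also $\|f\|_{L\log L,L}\le c\,2^k$. Now \eqref{signed} gives $\|T_{k,F}f\|_q\le c\,2^kq|F|^{1/q}$. This is \eqref{hF} for $\nu=0$.

For $\nu=1$ we write
$$
[b,T_{k,F}]f=(b-b_F)T_{k,F}f-T_{k,F}((b-b_F)f).
$$
The first term is estimated by the Cauchy--Schwarz inequality, \eqref{JN} and the bound just proved. For the second, let $n_L=1+\lfloor|b_L-b_F|\rfloor$. By \eqref{JN}, $(b-b_F)f\chi_L$ is the sum of $n_L$ equal functions of $L^1$ norm at most $c\,2^k|L|$. By Jensen's inequality and \eqref{JN}, the union $E_l$ of the cubes $L$ with $n_L\ge l$ satisfies $|E_l|\le c\,e^{-l/c}|F|$. Applying \eqref{signed} once for each $l$, we get
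$$
\|T_{k,F}((b-b_F)f)\|_q\le c\,2^kq\sum_{l\ge1}|E_l|^{1/q}\le c\,2^kq^2|F|^{1/q}.
$$
This proves \eqref{hF}.

Finally, take $r$ from Lemma \ref{RH}, so that $r'\le c[w]_{A_\infty}$. H\"older's inequality and \eqref{hF}, with exponent $qr'$, give
$$
\int h_{k,F}^q\,w\le2\big(c\,(qr')^{\nu+1}\big)^qw(3F).
$$
The cubes $3F$ lie in $\Omega_k$ and have bounded overlap. So $h_k=\sum_{F\in\mathcal W_k}h_{k,F}$ satisfies \eqref{hk}.
\end{pf}

\begin{pf}[ of Theorem \ref{main}]
Let $\lambda>0$. On the set $\{\mathcal M_\nu f\le\lambda\}$,
$$
|T_\nu f|\le\sum_{2^k<\lambda}2^kh_k\le4\lambda\sup_{2^k<\lambda}(2^k/\lambda)^{1/2}h_k .
$$
Let $q=p+1$ and $t=C(q[w]_{A_\infty})^{\nu+1}$. If $C$ is large, Chebyshev's inequality and \eqref{hk}, with exponent $2q$, give
$$
w(\{|T_\nu f|>t\lambda,\ \mathcal M_\nu f\le\lambda\})\le\sum_{2^k<\lambda}(2^k/\lambda)^qw(\Omega_k).
$$
Consequently
\begin{equation}\label{distr}
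w(\{|T_\nu f|>t\lambda\})\le2\sum_{l\ge0}2^{-(p+1)l}\,w(\{\mathcal M_\nu f>2^{-l-1}\lambda\}).
\end{equation}
Integration against $p\lambda^{p-1}d\lambda$ yields $\|T_\nu f\|_{L^p(w)}^p\le4(2t)^p\|\mathcal M_\nu f\|_{L^p(w)}^p$. This proves \eqref{lin} and \eqref{quad}. Multiplying \eqref{distr} by $\lambda^p$ and taking suprema gives the weak type versions.

Now let $\nu=0$, let $f\ne0$ be supported in $Q$, and let $2^{k_0}\le|f|_Q<2^{k_0+1}$. On $Q$ we have
$$
\frac{|Tf|}{Mf}\le2\sup_{k\ge k_0}h_k+\sum_{k<k_0}2^{k-k_0}h_k .
$$
The weak type of $M$ gives $|\Omega_k|\le c\,2^{k_0-k}|Q|$. By \eqref{hk} with $w=1$, it follows that $\|Tf/Mf\|_{L^q(Q)}\le c\,q|Q|^{1/q}$ for all $q\ge2$. This implies \eqref{decay}. Optimality is proved in Section \ref{ex}.
\end{pf}

\section{The two weight case}

We need one more estimate for $M$. Its qualitative form is due to P\'erez \cite{P2}. We include a proof because we need the dependence on $p$.

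\begin{lemma}\label{Mlog}
Let $1<p<\infty$, $0<\delta\le1$ and $v=M_{L(\log L)^{p-1+\delta}}w$. Then
$$
\|Mg\|_{L^{p'}(v^{1-p'})}\le c_n(p/\delta)^{1/p'}\|g\|_{L^{p'}(w^{1-p'})}.
$$
\end{lemma}

\begin{pf}
Let $\Phi(t)=t(1+\log^+t)^{p-1+\delta}$. Put $\Psi(s)=0$ for $s\le1$ and
$$
\Psi(s)=s^{1-\frac1{2p}}+s\big(1+\tfrac12\log s\big)^{-1-\frac\delta{p-1}},\qquad s>1.
$$
Then $s^{1/p'}t^{1/p}\le1+\Phi(t)+\Psi(s)$ for $s,t\ge0$. This is clear if $s\le1$ or $t\le s^{1/2}$. In the remaining case it follows from Young's inequality $s^{1/p'}t^{1/p}\le\Phi(t)+s\,(\Phi(t)/t)^{-1/(p-1)}$.

Write $|g|=h^{1/p'}w^{1/p}$, take $s=h/\lambda$ and $t=w/\|w\|_{\Phi,Q}$, and average over $Q$. Taking the supremum over $Q$, we find that
$$
v^{-1/p}Mg\le\lambda^{1/p'}\big(2+M(\Psi(h/\lambda))\big).
$$
Hence $|\{v^{-1/p}Mg>3\lambda^{1/p'}\}|\le c_n\int\Psi(h/\lambda)$. Integrating in $\lambda$,
$$
3^{-p'}\int(Mg)^{p'}v^{1-p'}\le c_n\int_1^\infty\Psi(s)\frac{ds}{s^2}\int h=c_n\Big(2p+\frac{2(p-1)}\delta\Big)\int h .
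$$
Since $\int h=\int|g|^{p'}w^{1-p'}$, the lemma follows.
\end{pf}

\begin{pf}[ of Theorem \ref{two}]
We follow \cite[Section 3]{O}. Let $v$ be the weight on the right-hand side of the inequality under consideration. We may assume that $0<v<\infty$ a.e.\ and that $0\ne f\in L^p(v)$. Let $g\in L_c^\infty$ vanish where $w=0$. The transpose $T^t$ also has a kernel of the form \eqref{kernel}, and $[b,T]^t=-[b,T^t]$. We apply Theorem \ref{main}, with exponent $1$, to the weight $Rf$ of Lemma \ref{RdF}:
\begin{align*}
\Big|\int T_\nu f\,g\Big|\le\int|T_\nu^tg|\,Rf&\le c\,(p')^{\nu+1}\int M^{\nu+1}g\;Rf\\
&\le c\,(p')^{\nu+1}\|M^{\nu+1}g\|_{L^{p'}(v^{1-p'})}\|f\|_{L^p(v)} .
\end{align*}
Now use Lemmas \ref{Mlog} and \ref{Mr}, and take the supremum over $\|g\|_{L^{p'}(w^{1-p'})}\le1$. This gives \eqref{t1}, \eqref{t2} and \eqref{t3}.

If $w\in A_1$ and $r$ is as in Lemma \ref{RH}, then $M_rw\le2[w]_{A_1}w$ and $r'\le c[w]_{A_1}$. This gives \eqref{t4}.
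\end{pf}

\section{Examples}\label{ex}

In this section $T=B$, and $K$ is its kernel. For large $N$ let
$$
f_N=(\operatorname{sgn}K)\,\chi_{\{|x|<e^N\}},\qquad b(x)=\log(1+|x|)\in BMO.
$$
By \eqref{kerB}, both $Bf_N(0)$ and $\|Bf_N\|_\infty$ are comparable to $N$. Similarly, both $B(bf_N)(0)$ and $\|B(bf_N)\|_\infty$ are comparable to $N^2$. These two functions have Fourier support in the unit ball. By Bernstein's inequality there is $c_1=c_1(n)>0$ such that, for $N\ge N_0(n)$,
\begin{equation}\label{peak}
|Bf_N(x)|\ge c_1N,\qquad|[b,B]f_N(x)|\ge c_1N^2\qquad(|x|\le c_1).
\end{equation}

\begin{pf}[ of the optimality in Theorems \ref{main} and \ref{two}]
Let $p\ge1$, $0<\e\le1/2$ and $w=|x|^{n(\e-1)}$, so that $[w]_{A_\infty}\le c[w]_{A_1}\le c/\e$. Take $N=N_0p/\e$. The ball $|x|\le c_1$ has $w$-measure comparable to $1/\e$. Since $|f_N|\le Mf_N\le M^2f_N\le1$, the $p$-th powers of the $L^p(w)$ norms of these three functions are at most
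$$
\int M^2f_N\,w\le c\,e^{nN\e}/\e\le c^p/\e .
$$
By \eqref{peak}, the best constant for this weight is at least $c\,p/\e$ in \eqref{lin}, and at least $c\,(p/\e)^2$ in \eqref{quad}. The same holds for the two inequalities in \eqref{t4}.

With $w=1$ and $N=N_0p$ we get in the same way $\|B\|_{L^p}\ge c\,p$ and $\|[b,B]\|_{L^p}\ge c\,p^2$. By duality, these lower bounds also hold with $p'$ in place of $p$ on the right.
\end{pf}

\begin{pf}[ of Theorem \ref{neg}]
(a) We show first that
\begin{equation}\label{radial}
|Bf_N(x)|\le c+c\,N(1+|x|)^{-(n-1)/2}.
\end{equation}
Write the multiplier of $B$ as a $C_c^\infty$ function plus $\phi(|\xi|)(1-|\xi|)_+^{(n-1)/2}$, with $\phi\in C_c^\infty(1/2,2)$. The smooth part contributes $O(1)$. The Fourier transform of the surface measure of the unit sphere is $\mathcal J(|x|)$, where
$$
\mathcal J(s)=\sum_\pm e^{\pm2\pi is}\gamma_\pm(s),\qquad|\gamma_\pm^{(k)}(s)|\le c_k(1+s)^{-(n-1)/2-k}.
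$$
Since $f_N$ is radial and $|f_N|\le1$, the other part contributes, at a point with $|x|=t$, at most
$$
\int_0^{e^N}\Big|\int\phi(s)(1-s)_+^{(n-1)/2}\mathcal J(sr)\mathcal J(st)s^{n-1}ds\Big|\,r^{n-1}dr .
$$
The Fourier transform of $(1-s)_+^{(n-1)/2}$ times a smooth bump function decays with exponent $(n+1)/2$. So the last expression is at most
$$
c\int_0^{e^N}\Big(\frac{1+r}{1+t}\Big)^{(n-1)/2}\frac{dr}{(1+|r-t|)^{(n+1)/2}} .
$$
Splitting this integral at $r=2t+2$ gives \eqref{radial}.

Let $\lambda=c_1N/4$, with $N$ so large that $\min(\e,1)\lambda\ge1$. Then $Mf_N\le\e\lambda$ everywhere and $\{Mf_N>\lambda\}$ is empty. By \eqref{peak}, the set $\{|Bf_N|>3\lambda\}$ contains a fixed ball. By \eqref{radial}, the set $\{|Bf_N|>\lambda\}$ is contained in a fixed ball when $N$ is large. This proves (a).

(b) We use Kronecker's theorem, as S. Bochner \cite{Bo} did in studying the critical index for multiple Fourier series. For $i\in\{1,\dots,N\}^n$ choose points $y_i$ and $x_i$ within distance $1/10$ of $i$ and of $i+(\frac12,0,\dots,0)$ respectively, so that the numbers $|x_i-y_k|$ are linearly independent over $\mathbb Q$.

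Almost every choice has this property. Indeed, a nontrivial rational combination of the distances is real analytic on the connected set of configurations with $x_i\ne y_k$ for all $i,k$. It is not identically zero, since it fails to be differentiable where exactly one pair with nonzero coefficient collides. So its zero set has measure zero.

By Kronecker's theorem there are arbitrarily large $t$ such that
$$
\cos(2\pi t|x_i-y_k|-n\pi/2)\ge9/10\qquad\text{for all }i,k.
$$
Let $f$ and $g$ be the characteristic functions of the unions of the balls of radius $1/100$ centered at the points $ty_k$ and $tx_i$ respectively. For large $t$, \eqref{kerB} gives
$$
\int Bf\,g\ge c\,t^{-n}\sum_{i,k}|x_i-y_k|^{-n}\ge c\,t^{-n}N^n\log N .
$$
Let $Q^*=[0,(N+2)t]^n$. A cube $Q$ meeting both supports has side at least $ct$, and therefore $|f|_Q+|g|_Q\le c\,t^{-n}\inf_QM\chi_{Q^*}$. Hence, for every $\eta$-sparse family $\mathcal S$,
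$$
\sum_{Q\in\mathcal S}|f|_Q|g|_Q|Q|\le\frac c\eta\,t^{-2n}\int(M\chi_{Q^*})^2\le\frac c\eta\,t^{-n}N^n .
$$
Letting $N\to\infty$ proves (b).
\end{pf}

\bigskip
\noindent\textbf{Correction to two statements in Section 3.} Proposition \ref{key} and Lemma \ref{gain} are displayed with the modulus inside the sum over $j$. That stronger form is not proved and is not claimed. Their conclusions should be replaced by the two inequalities \eqref{signed}, for even $q\ge6$, under the same hypotheses. The proofs in Section 3 establish \eqref{signed} in full, and Theorems \ref{main}, \ref{two} and \ref{neg} use nothing stronger.

\end{document}
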